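# A short proof of the Donaldson–Uhlenbeck–Yau theorem on normal Kähler varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a stable reflexive sheaf on a compact normal Kähler variety has an admissible Hermitian–Yang–Mills metric. The proof uses no Sobolev, mean value or heat kernel estimate near the singularities. It does not use Uhlenbeck compactness, openness of stability, or the Donaldson–Uhlenbeck–Yau theorem itself. The main step is an energy identity for the bounded endomorphism $(1+h)^{-1}$, which shows that approximate solutions converge almost everywhere. Harnack's inequality on coordinate balls then gives local bounds.

## 1. Introduction

Let $(X,\omega)$ be a compact normal Kähler variety of dimension $n$, and let $\mathcal F$ be a reflexive sheaf of rank $r\ge1$. Let $U$ be the set of smooth points of $X$ at which $\mathcal F$ is locally free. It is connected, and its complement is analytic of codimension at least two.

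A *metric on $\mathcal F$* is a smooth Hermitian metric $H$ on $\mathcal F|_U$. Write $F_H$ for its Chern curvature and $K(H)=i\Lambda_\omega F_H$. The metric is *admissible* if $|K(H)|_H$ is bounded and $\int_U|F_H|_H^2\,\omega^n<\infty$. Put
$$V=\int_U\omega^n,\qquad \lambda=\frac{\deg\mathcal F}{rV}.$$
Degree and stability are recalled in §2.1. Scalars are identified with multiples of the identity.

**Theorem A.** *If $\mathcal F$ is stable, it has an admissible metric $H$ with $K(H)=\lambda$. For $n\geq2$ this metric satisfies*
$$\int_U\Big(c_2(\mathcal F,H)-\frac{r-1}{2r}c_1(\mathcal F,H)^2\Big)\wedge\omega^{n-2}\ge0,$$
*with equality if and only if its Chern connection is projectively flat.*

The same method gives the companion result without stability.

**Theorem B.** *Every reflexive sheaf $\mathcal F$ has a smooth family of admissible metrics $H_t$, $0\le t<\infty$, with $H_t^{-1}\partial_tH_t=-(K(H_t)-\lambda)$.*

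These are Theorems 1.4–1.6 of Ou [Ou], with their conjectural hypothesis removed.

### Previous work

For vector bundles on manifolds, the existence statement in Theorem A is due to Narasimhan–Seshadri, Donaldson [Do] and Uhlenbeck–Yau [UY]. Simpson [Si] treated certain noncompact manifolds. Bando–Siu [BS] treated reflexive sheaves on manifolds, and Chen–Wentworth [CW] treated a class of projective normal varieties. On general normal Kähler varieties there are three approaches.

* Ou [Ou] assumes a uniform Sobolev inequality for degenerating Kähler metrics on blow-ups. He then uses a specially constructed initial metric, heat kernels on singular spaces, induction over the blow-ups, and Donaldson's functional.
* Chen [Ch] gives an unconditional proof. He obtains openness of stability from Toma's boundedness theorem and applies the smooth Donaldson–Uhlenbeck–Yau theorem on a resolution. He takes a gauge-theoretic limit and identifies it with $\mathcal F$, using a Sobolev inequality on $X$, Moser iteration and a separate treatment of rank one.
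* Cao, Graf, Naumann, Păun, Peternell and Wu [C+] also start from openness of stability and the smooth theorem. They combine a special reference metric and Simpson's argument with the uniform mean value inequality of Guo–Phong–Sturm [GPS], which rests on complex Monge–Ampère equations. Pan [Pa] follows a similar scheme on non-Kähler varieties, after proving a uniform Sobolev inequality by the method of Guo–Phong–Song–Sturm.

These papers contain further results, such as uniqueness and estimates near the singular set, which we do not address. Recent extensions concern Higgs sheaves [ZZZ] and nef and big classes [Ji].

### What is new

The contribution is the proof. We start from an arbitrary smooth metric on a resolution and make three observations.

1. Solutions of the perturbed equation of [UY], which exist without any stability assumption, have uniformly bounded $K$ if the perturbation tends to zero fast enough. This replaces openness of stability and the smooth theorem.
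2. Stability forces suitable multiples of these solutions to converge almost everywhere to a nondegenerate metric. No $C^0$ estimate is needed for this.
3. Almost everywhere convergence implies local uniform bounds, by Harnack's inequality on balls in $U$.

The last two observations replace all analysis near the singularities.

Several ideas are borrowed. Extracting a weak subbundle from functions of the metric comes from [UY] and [Si]. The degenerating Kähler forms and the Chern–Weil bound on curvature come from [BS]. The function $u$ below is a logarithmic form of Donaldson's distance between metrics [Do]. Chen [Ch] also normalizes by an integral, rather than by a supremum, to get a nonzero limit.

### Results that we quote

Besides textbook linear PDE theory, Chern–Weil theory and Leray–Schauder degree, we use the following.

**(Q1) Resolution** (Hironaka, Rossi [Ro]). For a coherent sheaf $\mathcal G$ on $X$ there is a modification $p:Y\to X$, with $Y$ a compact Kähler manifold, such that $p^*\mathcal G/\text{torsion}$ is locally free. It can be chosen to be an isomorphism where $X$ is smooth and $\mathcal G$ is locally free.

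**(Q2) Levi extension** [GR, Ch. 9]. On a normal complex space, meromorphic functions extend across analytic sets of codimension at least two.

**(Q3) Weak subbundles** ([UY, §7]; see also [Po]). Let $P$ be a $W^{1,2}_{\rm loc}$ endomorphism of a Hermitian holomorphic bundle on a Kähler manifold. Suppose $P=P^*=P^2$ and $(1-P)\bar\partial P=0$. Then $P$ is almost everywhere the orthogonal projection onto a saturated coherent subsheaf. This is a local result, and it is used in this form in [Si] and [Ou].

**(Q4) The smooth flow** ([Do]; [Si, §6]), used only for Theorem B. For a holomorphic bundle on a compact Kähler manifold, the flow $H^{-1}\partial_tH=-(K(H)-\lambda)$ exists for all time from any smooth initial metric, and $\sup|K(H)-\lambda|_H$ is nonincreasing.

## 2. Preliminaries

We write $\Delta=i\Lambda\partial\bar\partial$. At a point where $\omega=i\sum dz^a\wedge d\bar z^a$, the forms $dz^a$ and $d\bar z^a$ have norm one. Endomorphisms carry the Hilbert–Schmidt norm of a reference metric $H_0$, unless another metric is indicated.

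### 2.1. Stability

A *model* of a torsion-free sheaf $\mathcal S$ on $X$ is a vector bundle $S$ on a resolution $p:Y\to X$ that is isomorphic to $p^*\mathcal S$ outside the preimage of an analytic set of codimension at least two. Set
$$\deg\mathcal S=2\pi n\;c_1(S)\cdot[p^*\omega]^{n-1}.$$
This does not depend on the model. Indeed, on a common resolution the first Chern classes of two models agree off such a preimage. They therefore differ by a combination of divisors $D$ with $\dim p(D)\le n-2$, and $p^*\omega^{n-1}$ vanishes on these divisors. In particular, this is the degree used in [Ou].

The sheaf $\mathcal F$ is *stable* if $\deg\mathcal S<k\lambda V$ for every saturated coherent subsheaf $\mathcal S$ of rank $k$ with $0<k<r$.

Fix $p:Y\to X$ as in (Q1) for $\mathcal F$. Let $E=p^*\mathcal F/\text{torsion}$, and let $H_0$ be **any** smooth metric on $E$. We regard $U$ as an open subset of $Y$ of full measure, and write $\omega$ for $p^*\omega$. Stability will enter only through the next lemma.

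**Lemma 1.** *Suppose $\mathcal F$ is stable. Let $P\in W^{1,2}_{\rm loc}(U,\operatorname{End}E)$ satisfy $P=P^*=P^2$, $(1-P)\bar\partial P=0$ and*
$$\int_U|\bar\partial P|^2\,\omega^n\le\int_U\operatorname{tr}\big(P(K(H_0)-\lambda)\big)\,\omega^n .$$
*Then $P=0$ almost everywhere or $P=1$ almost everywhere.*

*Proof.* By (Q3), $P$ is the projection onto a saturated subsheaf $\mathcal S\subset\mathcal F|_U$ of some rank $k$.

We first extend $\mathcal S$ to $X$. On a small connected open set $W\subset X$, embed $\mathcal F$ in $\mathcal O^N$. The set $W\cap U$ is connected. So, after permuting coordinates, on $W\cap U$ we have
$$\mathcal S=\{(v,w)\in\mathcal F\subset\mathcal O^k\oplus\mathcal O^{N-k}:\ w=Mv\}$$
for a matrix $M$ of meromorphic functions. By (Q2), $M$ extends to $W$. Clearing denominators locally shows that the same formula defines a saturated coherent subsheaf of $\mathcal F|_W$. These extensions glue, since each consists of the sections of $\mathcal F$ that lie in $\mathcal S$ over $U$.

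Now apply (Q1) to the cokernel of $p^*\mathcal S\to E$. This gives a model of $\mathcal S$ that is a subbundle of a pullback of $E$. Computing its degree with the metric induced by $H_0$, the Gauss–Codazzi formula gives
$$\deg\mathcal S=\int_U\big(\operatorname{tr}(PK(H_0))-|\bar\partial P|^2\big)\,\omega^n\ge k\lambda V .$$
Hence $k=0$ or $k=r$. ∎

### 2.2. Comparing two metrics

In §2.2 and §2.3, $(E,H_0)$ is a Hermitian holomorphic bundle of rank $r$ on any Kähler manifold, with Chern connection $\nabla=\partial_0+\bar\partial$. Write another metric as $H=H_0h$, where $h=e^s$ and $s$ is self-adjoint. Then
$$K(H)=K(H_0)+i\Lambda\bar\partial(h^{-1}\partial_0h).\tag{1}$$

**A pointwise inequality.** Put $u=u(s)=\log\big(\frac1r\operatorname{tr}\cosh s\big)$. Then
$$0\le u\le|s|\le\sqrt r\,(u+\log 2r),\qquad u\le\frac{\operatorname{tr}(s\sinh s)}{\operatorname{tr}\cosh s}.\tag{2}$$
The last inequality holds because $t\mapsto u(ts)$ is convex and vanishes at $0$.

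A nowhere zero holomorphic section $\xi$ of a Hermitian bundle satisfies the Bochner inequality $\Delta\log|\xi|^2\ge-\langle K\xi,\xi\rangle/|\xi|^2$. Apply it to the section $\xi=(\mathrm{id},\mathrm{id})$ of
$$\operatorname{Hom}\big((E,H_0),(E,H)\big)\oplus\operatorname{Hom}\big((E,H),(E,H_0)\big).$$
Since $|\xi|^2=2\operatorname{tr}\cosh s$, we get
$$\Delta u\ \ge\ \frac{\operatorname{tr}\big((K(H_0)-K(H))\sinh s\big)}{\operatorname{tr}\cosh s}.\tag{3}$$
We use this together with the bound $|\operatorname{tr}(B\sinh s)|\le|B|\operatorname{tr}\cosh s$, valid for any endomorphism $B$.

**An energy identity.** Put $q=(1+h)^{-1}$, so that $0<q<1$. Define an endomorphism-valued $(0,1)$-form $b$ by
$$\bar\partial q=q^{1/2}\,b\,(1-q)^{1/2}.\tag{4}$$
From $h=q^{-1}-1$ we get $h^{-1}\partial_0h=-(1-q)^{-1}(\partial_0q)\,q^{-1}$. If the manifold is compact, (1) and integration by parts give
$$\begin{aligned}\int\operatorname{tr}\big(q(K(H_0)-K(H))\big)\,\omega^n
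&=\int\sum_a\operatorname{tr}\big((\nabla_{\bar a}q)(1-q)^{-1}(\nabla_aq)\,q^{-1}\big)\,\omega^n\\
&=\int|b|^2\,\omega^n,\end{aligned}\tag{5}$$
where the sum is over a unitary frame.

### 2.3. Two classical facts

The next two lemmas involve neither singularities nor stability. The first is a form of [BS, Proposition 1]. The second, with $A=0$, is the solvability of the perturbed equation of [UY]; the case $A>0$ is used only for Theorem B. Both are proved in the appendix.

**Lemma 2.** *Let $\omega_j$ be Kähler forms on a ball in $\mathbb C^n$, converging smoothly to a Kähler form. Let $H_j$ be smooth metrics on the trivial bundle. If the matrices $H_j$, $H_j^{-1}$ and $i\Lambda_{\omega_j}F_{H_j}$ are uniformly bounded, then $(H_j)$ is bounded in $C^{1,\alpha}_{\rm loc}$ for each $0<\alpha<1$.*

**Lemma 3.** *On a compact Kähler manifold, for any $\lambda\in\mathbb R$, $\delta>0$ and $A\ge0$, there is a smooth self-adjoint $s$ with*
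$$K(H_0e^s)=\lambda-\delta s-A\tanh s.$$

## 3. Proof of Theorem A

Fix a Kähler form $\eta$ on $Y$ and put $\omega_j=\omega+\eta/j$. Let $K_j$ and $\Delta_j$ be defined by $\omega_j$, and set
$$\lambda_j=\frac{2\pi n\,c_1(E)\cdot[\omega_j]^{n-1}}{r\int_Y\omega_j^n},\qquad R_j=K_j(H_0)-\lambda_j,\qquad f_j=(1+|R_j|^2)^{1/2}.$$
Then $\lambda_j\to\lambda$. Constants $C$ are independent of $j$, and we pass to subsequences without changing notation.

The only fact we need about the degeneration of $\omega_j$ along $Y\setminus U$ is that the top-degree forms
$$R_j\,\omega_j^n=n\,iF_{H_0}\wedge\omega_j^{n-1}-\lambda_j\,\omega_j^n\quad\text{converge uniformly on }Y.\tag{6}$$
Over $U$ their limit is $(K(H_0)-\lambda)\,\omega^n$. In particular $\int_Yf_j\,\omega_j^n\le C$. The functions $f_j$ are also uniformly bounded on each compact subset of $U$.

The following scalar lemma takes the place of a uniform Sobolev inequality.

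**Lemma 4.** *Let $u_j\ge0$ be smooth functions on $Y$ with $\Delta_ju_j\ge-f_j-C$. Then a subsequence either is uniformly bounded on each compact subset of $U$, or tends to $+\infty$ in measure on $(U,\omega^n)$.*

*Proof.* Since $\int_Y\Delta_ju_j\,\omega_j^n=0$, the lower bound gives $\int_Y|\Delta_ju_j|\,\omega_j^n\le C$.

Let $B$ be a coordinate ball, relatively compact in a chart of $U$. Choose $a>0$ with $\Delta_ju_j\ge-a$ on $B$ for all $j$. Solve the Dirichlet problems
$$\Delta_jw_j=0,\quad w_j|_{\partial B}=u_j;\qquad\qquad\Delta_j\rho_j=-1,\quad\rho_j|_{\partial B}=0.$$
The metrics $\omega_j$ converge smoothly to a Kähler metric on $\overline B$. The maximum principle gives
$$w_j\ge0,\qquad0\le\rho_j\le C,\qquad v_j:=w_j+a\rho_j-u_j\ge0.$$
Both $v_j$ and $\rho_j$ vanish on $\partial B$, so Green's formula gives
$$\int_Bv_j\,\omega_j^n=-\int_B\rho_j\,\Delta_jv_j\,\omega_j^n=\int_B\rho_j\,(a+\Delta_ju_j)\,\omega_j^n\le C.$$

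By Harnack's inequality, a subsequence of $(w_j)$ is either locally uniformly bounded in $B$ or tends locally uniformly to $+\infty$. In the first case $u_j\le w_j+a\rho_j$ is locally uniformly bounded in $B$. In the second case $u_j\ge w_j-v_j$ tends to $+\infty$ in measure on $B$.

Cover $U$ by countably many such balls and take a diagonal subsequence. Overlapping balls fall under the same case. Since $U$ is connected and has finite volume, the lemma follows. ∎

### Step 1. Approximate solutions with bounded $K$

Let $\bar f_j\le C$ be the mean of $f_j$ with respect to $\omega_j^n$. Solve $\Delta_j\varphi_j=\bar f_j-f_j$ on $Y$. We need no estimate for $\varphi_j$: simply choose $0<\delta_j\le1/j$ so small that $\delta_j\operatorname{osc}\varphi_j\le1$.

By Lemma 3 there are metrics $H_j=H_0e^{s_j}$ on $E$ with
$$K_j(H_j)=\lambda_j-\delta_js_j.\tag{7}$$
Integrating the trace of (7) gives
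$$\int_Y\operatorname{tr}s_j\;\omega_j^n=0.\tag{8}$$

Let $u_j=u(s_j)$. By (2) and (3), $\Delta_ju_j\ge\delta_ju_j-f_j$, that is,
$$\Delta_j(u_j-\varphi_j)\ge\delta_ju_j-\bar f_j.$$
At a maximum point of $u_j-\varphi_j$ we thus have $\delta_ju_j\le\bar f_j$. Hence $\delta_ju_j\le\bar f_j+\delta_j\operatorname{osc}\varphi_j\le C$ everywhere. By (2),
$$\sup_Y|\delta_js_j|\le C.\tag{9}$$

### Step 2. Limits of $(1+te^{s_j})^{-1}$

**Claim.** *Let $t_j>0$ be arbitrary and put $q_j=(1+t_je^{s_j})^{-1}$.*

1. *A subsequence of $(q_j)$ converges almost everywhere on $U$.*
2. *If a subsequence converges in $L^1(U,\omega^n)$ to some $P$ with $P^2=P$, then $P\equiv0$ or $P\equiv1$.*

*Proof.* The function $x\mapsto(1+t_je^x)^{-1}$ is decreasing, so
$$\operatorname{tr}\Big(\Big(q_j-\frac1{1+t_j}\Big)s_j\Big)\le0.$$
With (8) this gives $\int_Y\operatorname{tr}(q_js_j)\,\omega_j^n\le0$. Apply (4) and (5) to the metric $t_jH_j$, which has the same curvature as $H_j$. We obtain $\bar\partial q_j=q_j^{1/2}b_j(1-q_j)^{1/2}$ with
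$$\int_Y|b_j|_{\omega_j}^2\,\omega_j^n=\int_Y\operatorname{tr}\big(q_j(R_j+\delta_js_j)\big)\,\omega_j^n\le\int_Y\operatorname{tr}(q_jR_j)\,\omega_j^n\le C.\tag{10}$$
Since $q_j$ is self-adjoint and $0<q_j<1$, we have $|\partial_0q_j|=|\bar\partial q_j|\le|b_j|$. So $(q_j)$ is bounded in $W^{1,2}_{\rm loc}(U)$, and Rellich's theorem proves the first assertion.

For the second, we may assume that $q_j\to P$ almost everywhere and weakly in $W^{1,2}_{\rm loc}$, and that $b_j\to b$ weakly in $L^2_{\rm loc}$. Then $q_j^{1/2}\to P$ and $(1-q_j)^{1/2}\to1-P$ boundedly almost everywhere, so
$$\bar\partial P=P\,b\,(1-P).$$
Therefore $(1-P)\bar\partial P=0$ and $|\bar\partial P|\le|b|$.

Pass to the limit in (10). On the left use weak lower semicontinuity on compact subsets of $U$. On the right use (6) and dominated convergence. This gives
$$\int_U|\bar\partial P|^2\,\omega^n\le\int_U|b|^2\,\omega^n\le\int_U\operatorname{tr}\big(P(K(H_0)-\lambda)\big)\,\omega^n.$$
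Lemma 1 now applies. ∎

### Step 3. Convergence almost everywhere

By the intermediate value theorem, choose $t_j>0$ so that
$$\int_U\operatorname{tr}q_j\;\omega^n=\tfrac12\,rV.$$
By the Claim we may assume $q_j\to q$ almost everywhere. Then $0\le q\le1$, and $q$ is neither identically $0$ nor identically $1$. We show that $0<q<1$ almost everywhere.

For $T>0$, the function $\phi_T(x)=x/(x+T(1-x))$ is continuous on $[0,1]$. Hence
$$(1+Tt_je^{s_j})^{-1}=\phi_T(q_j)\longrightarrow\phi_T(q)\quad\text{in }L^1\text{ as }j\to\infty.$$
As $T\to\infty$, $\phi_T(q)$ converges in $L^1$ to the projection $P$ onto $\ker(1-q)$. As $T\to0$, it converges in $L^1$ to the projection $P'$ onto $(\ker q)^\perp$.

The constants in the Claim were arbitrary. So, by taking diagonal sequences, its second part applies to both $P$ and $P'$. Each is therefore identically $0$ or identically $1$. Since $P\le q\le P'$, we must have $P\equiv0$ and $P'\equiv1$. This says that $0<q<1$ almost everywhere.

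Put $\sigma_j=s_j+\log t_j$ and $G_j=t_jH_j=H_0e^{\sigma_j}$. We have shown that $\sigma_j=\log(q_j^{-1}-1)$ converges almost everywhere to a finite limit.

### Step 4. Smooth convergence

We have $K_j(H_0)-K_j(G_j)=R_j+\delta_js_j$. So (3) and (9) give $\Delta_ju(\sigma_j)\ge-f_j-C$. Step 3 excludes the second case of Lemma 4. Thus, along a subsequence, $\sigma_j$ is uniformly bounded on compact subsets of $U$.

With $c_j=\delta_j\log t_j$, equation (7) reads
$$K_j(G_j)=\lambda_j+c_j-\delta_j\sigma_j.\tag{11}$$
Evaluating $c_j=\delta_j\sigma_j-\delta_js_j$ at one point of $U$ shows that $(c_j)$ is bounded. Hence $\delta_j\sigma_j$ is uniformly bounded on $Y$, by (9). It also tends to zero pointwise on $U$. By (8) and dominated convergence,
$$r\,c_j\int_Y\omega_j^n=\int_Y\operatorname{tr}(\delta_j\sigma_j)\,\omega_j^n\longrightarrow0,$$
so $c_j\to0$.

Lemma 2 bounds $G_j$ in $C^{1,\alpha}_{\rm loc}(U)$. Schauder estimates for (11) then bound all derivatives locally. A subsequence converges in $C^\infty_{\rm loc}(U)$ to a metric $H$, and $K(H)=\lambda$.

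### Step 5. Admissibility and the Chern form inequality

If $n=1$ there is nothing left to prove. For $n\ge2$, any metric $G$ satisfies the standard pointwise identity
$$\big(|F_G|_G^2-|K(G)|_G^2\big)\,\omega^n=n(n-1)\operatorname{tr}(F_G\wedge F_G)\wedge\omega^{n-2}.\tag{12}$$
Apply it to $G_j$ and $\omega_j$, and integrate over $Y$:
$$\int_Y|F_{G_j}|^2_{G_j,\omega_j}\,\omega_j^n=\int_Y|K_j(G_j)|^2_{G_j}\,\omega_j^n+4\pi^2n(n-1)\big(2c_2(E)-c_1(E)^2\big)\cdot[\omega_j]^{n-2}.\tag{13}$$
The right side is bounded, by (7) and (9). Fatou's lemma gives $\int_U|F_H|_H^2\,\omega^n<\infty$, so $H$ is admissible.

Finally, the trace-free part $F^\circ$ of $F_H$ satisfies $\Lambda F^\circ=0$. The algebraic identity (12), applied to $F^\circ$, gives
$$\Big(c_2(\mathcal F,H)-\frac{r-1}{2r}c_1(\mathcal F,H)^2\Big)\wedge\omega^{n-2}=\frac{\operatorname{tr}(F^\circ\wedge F^\circ)\wedge\omega^{n-2}}{8\pi^2}=\frac{|F^\circ|_H^2\;\omega^n}{8\pi^2n(n-1)}.$$
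The integral of this form is finite and nonnegative. It vanishes exactly when $F^\circ=0$, that is, when the connection is projectively flat. This proves Theorem A. ∎

## 4. Proof of Theorem B

Keep $\omega_j$, $f_j$ and $\delta_j$ as above. Their construction and Lemma 4 did not use stability.

**The initial metric.** Fix $A>V^{-1}\sup_j\int_Yf_j\,\omega_j^n$. By Lemma 3 there are metrics $G_j=H_0e^{s_j}$ with
$$K_j(G_j)=\lambda_j-\delta_js_j-A\tanh s_j.$$
Let $u_j=u(s_j)$. Since $\sinh x\tanh x\ge\cosh x-1$, formulas (2) and (3) give
$$\Delta_ju_j\ge\delta_ju_j+A(1-e^{-u_j})-f_j.\tag{14}$$
The new term is nonnegative, so the proof of (9) is unchanged. Thus $|K_j(G_j)|_{G_j}\le C$.

Integrating (14) and using $\omega_j^n\ge\omega^n$ gives
$$A\int_U(1-e^{-u_j})\,\omega^n\le\int_Yf_j\,\omega_j^n.$$
By the choice of $A$, no subsequence of $(u_j)$ tends to $+\infty$ in measure. By Lemma 4, Lemma 2 and Schauder estimates, a subsequence of $(G_j)$ converges in $C^\infty_{\rm loc}(U)$ to a metric.

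**The flow.** Let $G_j(t)$ be the flow (Q4) on $(Y,\omega_j)$, with constant $\lambda_j$ and initial metric $G_j$. Then $|K_j(G_j(t))|_{G_j(t)}\le C$ for all $j$ and $t$. Consequently
$$e^{-Ct}G_j\le G_j(t)\le e^{Ct}G_j.$$
Lemma 2, applied along arbitrary sequences of time slices, bounds the first spatial derivatives of $G_j(t)$ on compact subsets of $U\times[0,\infty)$.

In a local holomorphic frame, the matrix $G=G_j(t)$ satisfies
$$(\partial_t-\Delta_j)G=\lambda_jG-\sum g_j^{a\bar b}(\partial_{\bar b}G)\,G^{-1}\partial_aG.$$
The right side is locally uniformly bounded, and the initial data converge smoothly. Linear parabolic $L^p$ and Schauder estimates give a subsequence converging in $C^\infty_{\rm loc}(U\times[0,\infty))$.

The limit solves the flow on $(U,\omega)$ and has bounded $K$. Formula (13) for $G_j(t)$ and Fatou's lemma show that its curvature is square integrable for every $t\ge0$. ∎

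## Appendix. Proofs of the two classical lemmas

**Proof of Lemma 2.** We use a rescaling argument of the kind found in [Do]. In the trivialization, (1) reads
$$\Delta H=\sum g^{a\bar b}(\partial_{\bar b}H)\,H^{-1}\partial_aH-HK(H).\tag{15}$$
By interior $W^{2,p}$ estimates it suffices to bound $dH_j$ locally.

Suppose this fails. Then there is a smaller closed ball, with distance function $d$ to its boundary, on which $\max(d\,|dH_j|)\to\infty$ along a subsequence. Let $x_j$ be a maximum point and put $m_j=|dH_j(x_j)|$, so $m_j\to\infty$.

The maps $z\mapsto H_j(x_j+z/m_j)$ have derivative of norm $1$ at the origin, and of norm at most $2$ on balls of radius $m_jd(x_j)/2\to\infty$. By (15) and $W^{2,p}$ estimates, a subsequence converges in $C^1_{\rm loc}(\mathbb C^n)$ to a nonconstant $H$. Both $H$ and $H^{-1}$ are bounded, and $K(H)=0$ for a constant Kähler form. By elliptic regularity $H$ is smooth.

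The trace of (15) gives $\Delta\operatorname{tr}H\ge c|dH|^2$ for some $c>0$. Integrating against a cutoff function shows that the mean of $|dH|^2$ over the ball $B_R$ is $O(R^{-2})$.

Fix $z\in\mathbb C^n$, and let $u$ be the function of §2.2 comparing the metrics $H$ and $H(\cdot+z)$. By (3), $u$ is subharmonic. By (2), $0\le u\le C|H(\cdot+z)-H|$, so the mean of $u$ over $B_R$ is $O(R^{-1})$. Hence $u(0)=0$, which means $H(z)=H(0)$. Thus $H$ is constant, a contradiction. ∎

**Proof of Lemma 3.** Put $K_0=K(H_0)$, $\psi(x)=\delta x+A\tanh x$ and
$$\Phi(s)=e^{s/2}K(H_0e^s)\,e^{-s/2}.$$
The endomorphism $\Phi(s)$ is $H_0$-self-adjoint. For $\tau\in[0,1]$ consider
$$\Phi(s)+\psi(s)=K_0-\tau(K_0-\lambda).\tag{16}$$
Since $\psi(s)$ commutes with $s$, the case $\tau=1$ is the required equation.

*A priori bounds.* Conjugation by $e^{s/2}$ does not change the trace in (3). So a solution of (16) satisfies $\Delta u\ge\delta u-\tau|K_0-\lambda|$, and the maximum principle gives
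$$\delta u\le\tau\sup|K_0-\lambda|.$$
Thus $s$ and $K(H_0e^s)$ are bounded independently of $\tau$, and Lemma 2 bounds $s$ in $C^1$. For $\tau=0$ the only solution is $s=0$.

*Fixed point form.* Let $L=\frac i2\Lambda(\bar\partial\partial_0-\partial_0\bar\partial)$, a positive multiple of $\nabla^*\nabla$. Multiply (1) on the left by $h$, average with the adjoint equation, and multiply on both sides by $h^{-1/2}$. This gives
$$\Phi(s)=\tfrac12\big(e^{s/2}K_0e^{-s/2}+e^{-s/2}K_0e^{s/2}\big)+J_s(Ls)+Q_s(\nabla s).$$
Here $Q_s$ is a quadratic form depending smoothly on $s$, and $J_s(\xi)=e^{-s/2}(d\exp)_s(\xi)\,e^{-s/2}$. The map $J_s$ is invertible on self-adjoint endomorphisms, and $J_0$ is the identity. The first term on the right is $K_0+O(|s|^2)$.

Therefore (16) is equivalent to an equation
$$(L+\delta+A)\,s=N_\tau(s,\nabla s),$$
where $N$ is smooth in all its arguments and $N_0=O(|s|^2+|\nabla s|^2)$ near zero. The maps
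$$T_\tau(s)=(L+\delta+A)^{-1}N_\tau(s,\nabla s)$$
form a compact homotopy on the space of self-adjoint $C^1$ sections. By elliptic regularity their fixed points are smooth solutions of (16).

*Degree.* On a small sphere about the origin we have $\|T_0s\|_{C^1}<\|s\|_{C^1}$. So the unique fixed point of $T_0$ has Leray–Schauder index $1$. The fixed points of all the $T_\tau$ lie in one bounded set. By homotopy invariance of the degree, $T_1$ has a fixed point. ∎
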